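# A short proof of the global bifurcation diagrams for recurrent cubic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elia, Fabbri and Núñez determined the global bifurcation diagrams of $x'=-x^3+cx^2+\varepsilon(bx+a)$ over a minimal, uniquely ergodic flow. We give a short, self-contained proof of their classification, based on counting signs of barriers and on the trapezoid rule for a cubic. The proof also removes some of their hypotheses and improves a constant from $3$ to the sharp value $9$.

## 1. Introduction

Let $(t,\omega)\mapsto\omega t$ be a minimal, uniquely ergodic continuous flow on a compact metric space $\Omega$, with invariant probability $\mu$. For $a,b,c\in C(\Omega)$, consider the skew-product flow on $\Omega\times\mathbb R$ given by

$$x'=p_\varepsilon(\omega t,x),\qquad p_\varepsilon=x^2(c-x)+\varepsilon g,\qquad g=bx+a.\tag{1}$$

**Previous results.** The bifurcation diagrams of the minimal sets of (1) were obtained by Elia, Fabbri and Núñez [EFN, Theorems 3.7–3.9], building on their Theorems 3.1, 3.4 and 3.6. Theirs is the only proof I know. It uses:

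- the bifurcation theory of equations with concave derivative, due to Dueñas, Núñez and Obaya [DNO1];
- the theory of concave equations [DNO2], applied to four auxiliary equations;
- the characterization of hyperbolic minimal sets by Lyapunov exponents [CNO];
- a persistence theorem and an analysis of the discriminant.

The trichotomy in their Theorem 3.8(iv) is sketched by reference to the proofs of four theorems of [DNO1].

**What is new.** We prove all six theorems without any of these inputs. Besides basic facts on scalar ODEs and limit sets, we use only the following textbook facts.

- A bounded upper semicontinuous function on $\Omega$ is continuous at the points of a residual set, and is a decreasing limit of continuous functions.
- Time averages of $F\in C(\Omega)$ converge uniformly to $\int F\,d\mu$.

The proof treats a minimal set for one parameter as a point with a sign on the phase line of another parameter. Each diagram is then read off from a list of signs. We also obtain three improvements.

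1. The hypothesis $\max c<3\min c$ is removed from [EFN, Theorems 3.4(v) and 3.7(vi)]. So the diagram with three saddle-nodes never has further bifurcations.
2. In [EFN, Theorems 3.7(iii) and 3.8(iii)], the constant $3$ becomes $9$. In the latter theorem this is optimal.
3. The first positive bifurcation in [EFN, Theorem 3.7] is a saddle-node even if $a/b$ is not constant.

**Credit for ideas.** Lower and upper solutions and Dulac-type weights are classical. The bound of three solutions goes back to work on periodic Abel equations (see [GL]), and appears for invariant graphs in [J]. The idea that two ordered invariant sets have exponents with negative sum comes from [DNO1]. Identity (3) below is an exact form of it, for two parameters at once. The averaging step in Lemma 5 is that of the semi-uniform ergodic theorem [SS].

## 2. The theorems

An *equilibrium* is a function $\varphi:\Omega\to\mathbb R$ such that $t\mapsto\varphi(\omega t)$ solves (1) for every $\omega$. We identify functions, including constants, with their graphs, and write $[\varphi,\psi]=\{(\omega,x):\varphi(\omega)\le x\le\psi(\omega)\}$. A prime denotes the derivative along orbits.

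Throughout, $R$ is a constant so large that $xp_\varepsilon<0$ for $|x|\ge R$. It can be chosen locally uniformly in $\varepsilon$. The forward images of $[-R,R]$ decrease to the global attractor $A_\varepsilon=[l_\varepsilon,u_\varepsilon]$, which is the union of the bounded orbits. Let $N(\varepsilon)\ge1$ be the number of (compact) minimal sets.

A *sink* is a continuous equilibrium whose solutions all satisfy

$$\int_0^t\partial_xp_\varepsilon(\omega\tau,x(\tau))\,d\tau\le C-\gamma t\qquad(t\ge0),\tag{2}$$

with fixed $C,\gamma>0$. A *source* is a sink for reversed time. These are the attractive and repulsive hyperbolic copies of the base of [EFN]; see the remark after Lemma 4. All other minimal sets are *nonhyperbolic*, and a parameter at which one occurs is a *bifurcation value*.

Two hyperbolic branches *collide* at $e$ on a minimal set $M$ if, for all $\omega$ in an invariant residual set, the fibre $M_\omega$ is a point and both branches converge to it as $\varepsilon\to e$. A collision on a nonhyperbolic $M$ is:

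- a *saddle-node* if it occurs from one side of $e$, and for nearby parameters on the other side no minimal set meets a fixed neighbourhood of $M$;
- *transcritical* if it occurs from both sides.

Monotonicity in $\varepsilon$ is always strict and pointwise in $\omega$. Limits in the theorems, other than collisions, are uniform on $\Omega$.

**Theorem 1 (structure).** *Let $a,b,c$ be arbitrary.*

**(a)** *For each $\varepsilon$, one of the following holds.*

- *$N=3$, and the minimal sets are a sink $l_\varepsilon$, a source $m_\varepsilon$ and a sink $u_\varepsilon$.*
- *$N=2$, one minimal set is a sink equal to $l_\varepsilon$ or $u_\varepsilon$, and the other is nonhyperbolic.*
- *$N=1$, and either $A_\varepsilon$ is a sink or the minimal set is nonhyperbolic.*

**(b)** *The highest minimal set has fibre $\{u_\varepsilon(\omega)\}$ at each continuity point of $u_\varepsilon$. The same holds for the lowest one and $l_\varepsilon$. In particular, $l_\varepsilon=u_\varepsilon$ on a residual set if $N=1$.*

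**(c)** *The conditions "$l_\varepsilon$ is a sink", "$u_\varepsilon$ is a sink", "$A_\varepsilon$ is a sink" and "$N=3$" are open in $\varepsilon$. The sinks and sources involved vary continuously in $C(\Omega)$.*

From now on, statements assume $a<0<c$. If $b\ge0$, put $s=-a/b\in(0,\infty]$, so that $g$ has the sign of $x-s$. Write $c_-,s_-$ for the minima and $c_+,s_+$ for the maxima of $c,s$, and set

$$r_-=\min(c_-,s_-),\qquad r_+=\max(c_+,s_+).$$

**Theorem 2 (common features).**

**(a)** *$N(0)=2$, the set $l_0=0$ is nonhyperbolic, and $u_0$ is a sink with $c_-\le u_0\le c_+$. Either $u_0=c$ is constant, or $u_0-c$ changes sign along every half-orbit.*

**(b)** *For $\varepsilon>0$, $l_\varepsilon$ is a negative sink and all other minimal sets are positive. For $\varepsilon<0$, $u_\varepsilon>0$.*

**(c)** *For small $\varepsilon>0$, $N=3$, $l_\varepsilon$ decreases and $m_\varepsilon$ increases. Both tend to $0$ as $\varepsilon\downarrow0$. For small $\varepsilon<0$, $A_\varepsilon$ is a sink, which tends to $u_0$ as $\varepsilon\uparrow0$. Thus $0$ is a saddle-node.*

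**(d)** *Let $b\ge0$. Then $l_\varepsilon$ decreases to $-\infty$ on $(0,\infty)$. For $\varepsilon<0$ we have $r_-\le l_\varepsilon$ and $u_\varepsilon\le r_+$, both strictly unless $c$ and $s$ are the same constant. If*

$$c_+<9r_-\quad\text{or}\quad r_+\le2s_-,$$

*then $A_\varepsilon$ is a sink for every $\varepsilon<0$.*

**(e)** *Let $b>0$. For large $\varepsilon$, $N=3$ and $u_\varepsilon$ increases to $\infty$. For large $-\varepsilon$, $A_\varepsilon$ is a sink. The values of $m_\varepsilon$ as $\varepsilon\to\infty$, and of $u_\varepsilon$ as $\varepsilon\to-\infty$, approach the interval $[s_-,s_+]$.*

**Theorem 3 (the diagrams).**

**Case I: $b\ge0$ and $c_+<s_-$.**

**(a)** *There is $\varepsilon_*\in(0,\infty)$ such that, on $(0,\varepsilon_*)$, $N=3$, $0<m_\varepsilon<u_\varepsilon<c_+$, and $m_\varepsilon$ increases. For some $\kappa>0$, $u_\varepsilon$ decreases on $(-\kappa,\varepsilon_*)$. At $\varepsilon_*$, $N=2$ and $m_\varepsilon,u_\varepsilon$ have a saddle-node on a set $M_*$ with $0<M_*<c_+$.*

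**(b)** *Let $b>0$, and let $(\varepsilon^*,\infty)$ be the unbounded component of $\{N=3\}$. Then $\varepsilon^*>\varepsilon_*$, and $m_\varepsilon>s_-$ for $\varepsilon>\varepsilon^*$. At $\varepsilon^*$, $N=2$ and $m_\varepsilon,u_\varepsilon$ collide on a nonhyperbolic set $M^*>s_-$.*

**(c)** *Let also $s$ be constant. Then $A_\varepsilon$ is a sink for $\varepsilon<0$ and for $\varepsilon_*<\varepsilon<\varepsilon^*$. On $(-\infty,\varepsilon_*)$, $u_\varepsilon$ decreases. On $(\varepsilon^*,\infty)$, $u_\varepsilon$ increases and $m_\varepsilon$ decreases. The bifurcation values are exactly $0,\varepsilon_*,\varepsilon^*$, and all are saddle-nodes.*

**Case II: $b>0$ and $s_+<c_-$.**

**(a)** *For all $\varepsilon>0$, $N=3$ and $m_\varepsilon<s_+<u_\varepsilon$. For some $\kappa>0$, $u_\varepsilon$ is an increasing branch of sinks on $(-\kappa,\infty)$.*

**(b)** *Let $s$ be constant. Then $m_\varepsilon$ increases on $(0,\infty)$, $u_\varepsilon$ on $\mathbb R$, and $l_\varepsilon$ on $(-\infty,0)$. The set $Z=\{\varepsilon<0:A_\varepsilon\text{ is not a sink}\}$ is one of the following.*

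- *It is empty.*
- *It is a single point, at which $N=1$.*
- *It is an interval $[e_1,e_2]$ with $e_1<e_2<0$. In its interior, $N=3$ and $m_\varepsilon$ decreases. At both endpoints $N=2$, and $l_{e_1},u_{e_2}$ are sinks. There is a saddle-node of $m_\varepsilon,u_\varepsilon$ at $e_1$, and one of $l_\varepsilon,m_\varepsilon$ at $e_2$.*

**Case III: $b>0$ and $c=s$ is constant.**

*Put $\varepsilon_*=s^2/\int b\,d\mu$. For $\varepsilon<0$, $A_\varepsilon$ is the sink $s$. For $0<\varepsilon\ne\varepsilon_*$, $N=3$. On $(0,\varepsilon_*)$, $u_\varepsilon=s$ and $m_\varepsilon$ increases. On $(\varepsilon_*,\infty)$, $m_\varepsilon=s$ and $u_\varepsilon$ increases. At $\varepsilon_*$, $N=2$ and $m_\varepsilon,u_\varepsilon$ have a transcritical collision on $s$.*

## 3. Five lemmas

A nonempty compact invariant set $K$ projects onto $\Omega$. Its edges $K^-(\omega)=\min K_\omega$ and $K^+(\omega)=\max K_\omega$ are lower and upper semicontinuous, respectively. They are equilibria, because solutions preserve order. We write $K<L$ if $K^+<L^-$ everywhere. By compactness, the gap then has a positive lower bound.

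A *region* is a closed subset of $\Omega\times\mathbb R$ whose fibres are nonempty intervals. A *band* is a compact invariant region, such as $[K^-,K^+]$. For a region $S$, let $A_\varepsilon(S)$ be the union of the bounded orbits contained in $S$. This set is either empty or a band. We use two immediate facts.

- **(E)** The function $p_\varepsilon$ vanishes at the highest and lowest points of a compact invariant set, since $x'=0$ there.
- **(C)** If $\varepsilon_n\to e$ and $z_n\in A_{\varepsilon_n}(S)$, then $(z_n)$ is bounded and its limit points lie in $A_e(S)$, by continuous dependence. In particular, "$S$ contains a minimal set" is a closed condition on $\varepsilon$.

### Barriers

Let $B$ be a minimal set of another equation $x'=q(\omega t,x)$, with $q$ and $\partial_xq$ continuous. We call $B$ a *barrier* of sign $+$ if $p_\varepsilon>q$ on $B$, and of sign $-$ if $p_\varepsilon<q$ on $B$. A solution of (1) can meet a $q$-solution in $B$ only by crossing it: upwards for $+$, downwards for $-$. We use three kinds of barrier.

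| Barrier | $q$ | Its sign is that of |
|---|---|---|
| a constant $k$ | $0$ | $p_\varepsilon(\cdot,k)$ |
| a function $\psi$ with $\psi,\psi'$ continuous | $\psi'$ | $p_\varepsilon(\cdot,\psi)-\psi'$ |
| a minimal set for a parameter $\delta$ | $p_\delta$ | $(\varepsilon-\delta)g$ |

In particular, $-R$ has sign $+$ and $R$ has sign $-$.

**Lemma 1 (phase line).**

**(a)** *If $M$ is a minimal set, and $B$ is a barrier or another minimal set, then $M<B$ or $B<M$.*

**(b)** *If $B_1<B_2$ are barriers of opposite signs, there is a minimal set $M$ with $B_1<M<B_2$.*

*Proof.* (a) The edges $M^+$ and $B^+$ are not identical: distinct minimal sets are disjoint, and $p_\varepsilon\ne q$ on a barrier. Suppose $M^+>B^+$ at some point. Then

$$\{(\omega,x)\in M:x\le B^+(\omega)\}$$

is a proper closed subset of $M$. It is invariant in at least one time direction, since crossings go only one way. By minimality it is empty, so $B<M$. If $B^+>M^+$ at some point, exchange the roles of $M$ and $B$.

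(b) The compact set $[B_1^-,B_2^+]$ is forward invariant for the signs $+,-$, and backward invariant for $-,+$. So it contains a minimal set. By (a), that set lies strictly between $B_1$ and $B_2$. ∎

**Lemma 2 (collision).** *Suppose a region $S$ contains exactly one minimal set $M$ for the parameter $e$. Then every bounded $e$-equilibrium $\varphi\subset S$ satisfies $M_\omega=\{\varphi(\omega)\}$ at its continuity points. Any two hyperbolic branches that stay in $S$ as $\varepsilon\to e$ collide on $M$.*

*Proof.* The closure of the graph of $\varphi$ is a compact invariant subset of $S$, so it contains $M$. Its fibre at a continuity point is $\{\varphi(\omega)\}$. This proves the first claim.

Apply this to the two edges of $A_e(S)$. The invariant set of those $\omega$ for which $A_e(S)_\omega$ is a single point is therefore residual. By (C), the branches converge to that point. ∎

### Sinks

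**Lemma 3 (contraction).** *A band $K$ on which (2) holds uniformly is a sink. This applies if $\partial_x(p_\varepsilon/w)<0$ on $K$ for some $C^1$ weight $w(x)$ that is positive on $K$.*

*Proof.* The time-$t$ map sends the interval $K_{\omega(-t)}$ onto $K_\omega$, with derivative at most $\exp(C-\gamma t)$. Letting $t\to\infty$ shows that $K_\omega$ is a point. A function with compact graph is continuous.

For the second claim, integrate

$$\partial_xp_\varepsilon=(\log w(x))'+w\,\partial_x(p_\varepsilon/w)$$

along solutions in $K$. ∎

**Lemma 4 (persistence and direction).** *A sink $\varphi$ for the parameter $e$ lies inside arbitrarily thin tubes $T=[\varphi-\eta h,\varphi+\eta h]$ with the following property. For $\varepsilon$ near $e$, the lower and upper walls are barriers of signs $+,-$, and $A_\varepsilon(T)$ is a sink $\varphi_\varepsilon$.*

*A continuous branch of sinks increases while $g>0$ on it, and decreases while $g<0$ on it. For sources the same statements hold, with the signs of the walls and the directions reversed.*

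*Proof.* Put $\lambda=\partial_xp_e(\cdot,\varphi)$ and

$$h(\omega)=\int_{-\infty}^0\exp\Big(\int_t^0\lambda(\omega\tau)\,d\tau\Big)\,dt .$$

By (2), the integral converges uniformly. So $h$ is continuous and positive, and $h'=\lambda h+1$. Hence

$$p_\varepsilon(\cdot,\varphi\pm\eta h)-(\varphi\pm\eta h)'=\mp\eta+O(\eta^2+|\varepsilon-e|),$$

$$\partial_xp_\varepsilon=(\log h)'-1/h+O(\eta+|\varepsilon-e|)\quad\text{on }T.$$

Take $\eta>0$ small, and then $\varepsilon$ near $e$. The first line gives the signs of the walls, so $T$ is forward invariant and $A_\varepsilon(T)\ne\emptyset$. The second line gives (2) on $T$, so Lemma 3 applies.

If $(\varepsilon-e)g>0$ on $\varphi$, then $\varphi$ is a $+$ barrier. Lemma 1 gives a minimal set between it and the upper wall, so $\varphi_\varepsilon>\varphi$. The opposite sign is symmetric. For sources, reverse time, which replaces $p_\varepsilon,g$ by $-p_\varepsilon,-g$. ∎

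*Remark.* Since (2) holds on the forward invariant tube, nearby solutions satisfy $|x(t)-\varphi(\omega t)|\le\exp(C-\gamma t)\,|x(0)-\varphi(\omega)|$ for $t\ge0$. This is the definition of hyperbolic attraction in [EFN]. Conversely, that estimate gives (2) on letting $x(0)\to\varphi(\omega)$.

### The trapezoid rule

For $f(x)=cx^2-x^3$, the trapezoid rule has an exact remainder:

$$2\big(f(y)-f(x)\big)=\big(f_x(x)+f_x(y)\big)(y-x)+(y-x)^3.$$

Let $x(t)<y(t)$ solve (1) over the same $\omega$, for parameters $\varepsilon$ and $\delta$ respectively. Adding the identity

$$2\big(\delta g(y)-\varepsilon g(x)\big)=(\delta+\varepsilon)\,b\,(y-x)+(\delta-\varepsilon)\big(g(x)+g(y)\big)$$

and dividing by $y-x$ gives

$$\partial_xp_\varepsilon(x)+\partial_xp_\delta(y)=2\big(\log(y-x)\big)'-(y-x)^2-(\delta-\varepsilon)\frac{g(x)+g(y)}{y-x}.\tag{3}$$

**Lemma 5 (two bands).** *Let $K<L$ be bands for the parameters $\varepsilon$ and $\delta$ respectively. If $(\delta-\varepsilon)g\ge0$ on $K\cup L$, in particular if $\delta=\varepsilon$, then $K$ or $L$ is a sink.*

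*Proof.* Choose $d,D>0$ with $d\le y-x\le D$ whenever $x\in K_\omega$ and $y\in L_\omega$. Fix a time $\theta>2d^{-2}\log(D/d)$. Let $F_K(\omega)$ be the maximum of $\int_0^\theta\partial_xp_\varepsilon$ over the solutions starting in $K_\omega$. Define $F_L$ likewise, using $p_\delta$. Both functions are bounded and upper semicontinuous, and (3) gives

$$F_K+F_L\le2\log(D/d)-d^2\theta<0.$$

So one of them, say $F_K$, has negative $\mu$-integral. Choose a continuous $F\ge F_K$ with $\int F\,d\mu<0$.

Let $\lambda(t)$ be the value of $\partial_xp_\varepsilon$ along any solution in $K$. As $\lambda$ is uniformly bounded,

$$\theta\int_0^t\lambda=\int_0^t\Big(\int_\tau^{\tau+\theta}\lambda\Big)d\tau+O(1)\le\int_0^tF(\omega\tau)\,d\tau+O(1).$$

Uniform convergence of the averages of $F$ gives (2) on $K$. Apply Lemma 3. ∎

## 4. Proof of Theorem 1

**(a)** By Lemma 1, the minimal sets are totally ordered. If $M_1<M_2$ are two of them, apply Lemma 5 to the bands $[l_\varepsilon,M_1^+]$ and $[M_2^-,u_\varepsilon]$. It shows that $M_1=l_\varepsilon$ is a sink or $M_2=u_\varepsilon$ is a sink.

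If $M_1<M_2<M_3$, then $M_2$ is neither $l_\varepsilon$ nor $u_\varepsilon$. So $M_1=l_\varepsilon$ and $M_3=u_\varepsilon$ are sinks. This holds for every triple, hence $N\le3$.

Now let $y$ be a solution in $[M_2^-,M_2^+]$, and write $l,u$ for $l_\varepsilon,u_\varepsilon$. Add (3) for the pairs $(l,y)$ and $(y,u)$, and subtract it for $(l,u)$:

$$\partial_xp_\varepsilon(y)=\Big(\log\frac{(y-l)(u-y)}{u-l}\Big)'+(y-l)(u-y).$$

The logarithm is bounded and the last term has a positive lower bound. By Lemma 3 in reversed time, $M_2$ is a source.

The walls of two sinks form four barriers of alternating signs. So do the walls of a source together with $\pm R$. In either case $N=3$, by Lemma 1. Thus if $N=2$, the second minimal set is nonhyperbolic. If $N=1$, the minimal set is not a source.

Finally, suppose the only minimal set is a sink. It lies in the $\alpha$-limit set of every bounded orbit. Each such orbit therefore visits the forward invariant tube $T$ at arbitrarily negative times, and so lies in $T$. Hence $A_\varepsilon=A_\varepsilon(T)$ is that sink.

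**(b)** If $M$ is the highest minimal set, apply Lemma 2 to $u_\varepsilon$ in the region $\{x\ge M^-\}$. The lowest set is symmetric.

**(c)** The claim for $N=3$ follows from Lemma 4. If $\varphi=u_e$ is a sink, then (C) gives $\varphi_\varepsilon\le u_\varepsilon<\varphi+\eta h$ for $\varepsilon$ near $e$. So $u_\varepsilon$ lies in the tube and equals $\varphi_\varepsilon$. The same argument applies to $l_e$, and to both at once if $A_e$ is a sink. ∎

## 5. Proof of Theorem 2

We apply Lemma 3 with the weights $1$, $-x$, $x^2$ and $x-r$. Direct differentiation gives

$$\partial_x\frac{p_\varepsilon}{-x}=2x-c+\frac{\varepsilon a}{x^2},\tag{4}$$

$$\partial_x\frac{p_\varepsilon}{x^2}=-1-\frac{\varepsilon(bx+2a)}{x^3},\tag{5}$$

$$\partial_x\frac{p_\varepsilon}{x-r}=-\frac{xQ+\varepsilon g(r)}{(x-r)^2},\qquad Q=2x^2-(c+3r)x+2cr.\tag{6}$$

Let $\eta\in(0,c_-)$ be any number so small that $g<0$ for $|x|\le\eta$.

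**(a)** The constant $0$ is an equilibrium on which $\partial_xp_0=0$, so it is nonhyperbolic. By (E), it equals $l_0$. The barriers $\eta,R$ enclose another minimal set. By Theorem 1, $N(0)=2$ and this set is the sink $u_0$. By (E), $c_-\le u_0\le c_+$.

Since $(1/u_0)'=u_0-c$, the function $u_0-c$ has mean zero. If it vanishes identically, then $u_0$ is constant on a dense orbit, hence constant. Otherwise it takes both signs, because $\mu$ has full support. It does so on every half-orbit, because half-orbits are dense.

**(b)** For $\varepsilon>0$, the barriers $-R,0$ have signs $+,-$. So $A_\varepsilon(\{x\le0\})$ is a band. It contains $l_\varepsilon$, and it is negative by (E). By (4), it is a sink. All other minimal sets are positive, by Lemma 1(a).

For $\varepsilon<0$, the barriers $0,R$ have signs $+,-$, so $u_\varepsilon>0$.

**(c)** For small $\varepsilon>0$, the barriers $-\eta,0,\eta,R$ have signs $+,-,+,-$. Hence $N=3$ and $-\eta<l_\varepsilon<0<m_\varepsilon<\eta$. This gives the limits, and Lemma 4 gives the monotonicity.

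For small $\varepsilon<0$, we have $p_\varepsilon>0$ for all $x\le\eta$. Indeed, $p_0>0$ on $[-R,-\eta]$, while $p_0\ge0$ and $\varepsilon g>0$ on $[-\eta,\eta]$. By (E), $A_\varepsilon\subset[\eta,R]$, where (5) equals $-1+O(\varepsilon)$. So $A_\varepsilon$ is a sink. It tends to $u_0$ by Theorem 1(c).

**(d)** Now $g<0$ for $x\le0$, so $l_\varepsilon$ decreases for $\varepsilon>0$. Each negative constant is a $-$ barrier for large $\varepsilon$, so $l_\varepsilon\to-\infty$.

Let $\varepsilon<0$. Then $p_\varepsilon>0$ for $x<r_-$ and $p_\varepsilon<0$ for $x>r_+$, so (E) gives the bounds. Since $p_\varepsilon(\cdot,r_-)\ge0$, the set $\{x>r_-\}$ is forward invariant. If $l_\varepsilon(\omega)=r_-$, it follows that $l_\varepsilon=r_-$ on the dense backward orbit of $\omega$. Then $p_\varepsilon(\cdot,r_-)\equiv0$. Its two summands are nonnegative, so $c\equiv s\equiv r_-$. The argument for finite $r_+$ is symmetric.

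Suppose $r_+\le2s_-$, which includes that exceptional case. Then $bx+2a\le0$ on $A_\varepsilon$, so (5) is negative there.

Suppose instead that $c_+<9r_-$ and $l_\varepsilon>r_-$. Use (6) with $r=r_-$, for which $\varepsilon g(r)\ge0$. The expression $Q$ is affine in $c$, with

$$Q=2(x-r)^2\ \text{ at }c=r,\qquad Q=2(x-3r)^2\ \text{ at }c=9r.$$

So $Q>0$ for $r\le c<9r$ and $x>r$, and (6) is negative on $A_\varepsilon$. In both cases $A_\varepsilon$ is a sink.

**(e)** Fix any $\rho>s_++\eta$. For large $\varepsilon$, the barriers

$$-R,\quad s_--\eta,\quad s_++\eta,\quad\rho,\quad R$$

have signs $+,-,+,+,-$. So $N=3$, $s_--\eta<m_\varepsilon<s_++\eta$ and $u_\varepsilon>\rho$. By Lemma 4, $u_\varepsilon$ increases.

For large $-\varepsilon$, $\partial_xp_\varepsilon<0$ on $[r_-,r_+]$, so $A_\varepsilon$ is a sink. It lies between $s_--\eta$ and $s_++\eta$, which now have signs $+,-$. ∎

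The constant $9$ in (d) is sharp: for $a=-1$, $b=1$, $c=9$ we have $r_-=1$ and $p_{-27}=-(x-3)^3$.

## 6. Proof of Theorem 3

### Case I

**(a)** On $S=[0,c_+]$ we have $g<0$. For $\varepsilon>0$, both $0$ and $c_+$ are $-$ barriers, so a minimal set that meets $S$ lies strictly inside it.

Let $P$ be the set of $\varepsilon>0$ for which $S$ contains a minimal set. It is closed in $(0,\infty)$ by (C), and nonempty by Theorem 2(c). It is bounded by (E), since $p_\varepsilon<0$ on $S$ for large $\varepsilon$. Put $\varepsilon_*=\max P$, and let $M_*\subset S$ be a minimal set for $\varepsilon_*$.

For $0<\varepsilon<\varepsilon_*$, the barriers

$$0<M_*<c_+\qquad\text{have signs}\qquad-,+,-.$$

So $N=3$ and $0<m_\varepsilon<u_\varepsilon<c_+$. For $\varepsilon$ near $0$, $u_\varepsilon$ is also a sink below $s_-$, by Theorems 2(a) and 1(c). Lemma 4 now gives the monotonicity.

No minimal set meets $S$ for $\varepsilon>\varepsilon_*$. By Lemma 4, $M_*$ is therefore nonhyperbolic, and so $N(\varepsilon_*)=2$. Lemma 2 in $S$ gives the collision, which is thus a saddle-node.

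**(b)** We have $\varepsilon^*\ge\varepsilon_*$, since $N(\varepsilon_*)=2$. For $\varepsilon>0$, every constant from $c_+$ to $s_-$ is a $-$ barrier. So for $\varepsilon>\varepsilon_*$, all minimal sets except $l_\varepsilon$ lie above $s_-$. In particular, $m_\varepsilon>s_-$ for $\varepsilon>\varepsilon^*$.

By (C) and Lemma 1(a), there is a minimal set $M^*>s_-$ for $\varepsilon^*$. There is none for $\varepsilon_*$, so $\varepsilon^*>\varepsilon_*$. Since $\{N=3\}$ is open, $N(\varepsilon^*)=2$. Hence $M^*$ is nonhyperbolic, and Lemma 2 in $\{x\ge s_-\}$ gives the collision.

**(c)** Suppose some $\delta>0$ has a minimal set $M>s$. For every $\varepsilon>\delta$, the barriers $s<M<R$ have signs $-,+,-$, so $N(\varepsilon)=3$. Thus $\delta\ge\varepsilon^*$.

It follows that for $\varepsilon_*<\varepsilon<\varepsilon^*$ the sink $l_\varepsilon$ is the only minimal set, and so equals $A_\varepsilon$. Hence $\varepsilon^*$ is a saddle-node. For $\varepsilon<0$, Theorem 2(d) applies with $r_+=s_-=s$, and shows that $A_\varepsilon$ is a sink below $s$. The monotonicity follows from Lemma 4, because $g=b(x-s)$. ∎

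### Case II

**(a)** For $\varepsilon>0$, the barriers $-R,0,s_+,R$ have signs $+,-,+,-$. This gives the first claim. Since $u_0\ge c_->s_+$, Theorem 1(c) shows that $u_\varepsilon$ is a sink above $s_+$ on some interval $(-\kappa,\infty)$. It increases there by Lemma 4.

**(b)** *Monotonicity.* For $\varepsilon>0$, the source $m_\varepsilon$ lies below $s$, so it increases.

Let $\varepsilon<\delta$ be real numbers. By (a) and Theorem 2(d), $u_\varepsilon>s$, so $p_\delta>p_\varepsilon$ on $u_\varepsilon$. A $\delta$-solution starting on $u_\varepsilon$ therefore stays below $u_\varepsilon$ in the past. A $\delta$-solution starting above $u_\delta$, however, is unbounded above in the past. Hence $u_\varepsilon\le u_\delta$. Equality at a point would force a crossing, so $u_\varepsilon<u_\delta$. Symmetrically, $l_\varepsilon<l_\delta$ for $\varepsilon<\delta<0$, using $l_\delta>s$.

*The trichotomy.* By Theorems 1(c), 2(c) and 2(e), $Z$ is a compact subset of $(-\infty,0)$. Suppose it is nonempty, and put $e_1=\min Z$ and $e_2=\max Z$. Since $\{N=3\}$ is open, $N(e_i)\le2$. By Theorem 1(a), there is a nonhyperbolic minimal set $M_i$ for $e_i$. As $M_i>s$, it is a barrier for every $\varepsilon\ne e_i$, with the sign of $\varepsilon-e_i$.

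First let $e_1=e_2$, and suppose $N(e_1)=2$. If the sink is $l_{e_1}$, take $\varepsilon$ slightly larger than $e_1$. Then $l_\varepsilon<M_1$ by continuity, while a minimal set lies between $M_1$ and $R$. So $\varepsilon\in Z$, a contradiction. If the sink is $u_{e_1}$, argue symmetrically with $\varepsilon$ slightly smaller. Thus $N(e_1)=1$.

Now let $e_1<e_2$. Neither band $[M_i^-,M_i^+]$ is a sink, so Lemma 5 excludes $M_1<M_2$. By Lemma 1(a), $M_2<M_1$. For $e_1<\varepsilon<e_2$, the barriers

$$-R<M_2<M_1<R\qquad\text{have signs}\qquad+,-,+,-.$$

Hence $N=3$ and $l_\varepsilon<M_2<m_\varepsilon<M_1<u_\varepsilon$. So $Z=[e_1,e_2]$, and $m_\varepsilon$ decreases by Lemma 4.

At $e_1$, the barriers $-R,M_2$ still enclose a minimal set. So $N(e_1)=2$, and that set is the sink $l_{e_1}$. By Lemma 2 in $\{x\ge M_2^-\}$, the branches $m_\varepsilon,u_\varepsilon$ collide on $M_1$. For $\varepsilon<e_1$, the only minimal set is $l_\varepsilon$, which tends to $l_{e_1}<M_1$ as $\varepsilon\uparrow e_1$. So $e_1$ is a saddle-node. The endpoint $e_2$ is symmetric. ∎

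### Case III

Here $p_\varepsilon=(x-s)(\varepsilon b-x^2)$. So $s$ is an equilibrium, and $\partial_xp_\varepsilon=\varepsilon b-s^2$ on it. By uniform convergence of averages, it is a sink for $\varepsilon<\varepsilon_*$, a source for $\varepsilon>\varepsilon_*$, and nonhyperbolic at $\varepsilon_*$.

For $\varepsilon<0$, it equals $A_\varepsilon$ by Theorem 2(d). For $\varepsilon>0$ there is also the sink $l_\varepsilon<0$. Theorem 1(a) then forces:

- $N=3$ and $u_\varepsilon=s$ for $0<\varepsilon<\varepsilon_*$;
- $N=2$ at $\varepsilon_*$;
- $N=3$ and $m_\varepsilon=s$ for $\varepsilon>\varepsilon_*$.

Lemma 4 gives the monotonicity. Lemma 2 in $\{x\ge0\}$ gives the collision from both sides. ∎

## 7. Correspondence with the original statements

| Theorem in [EFN] | Here |
|---|---|
| 3.1 | 1(a), (b) |
| 3.4 | 2(a)–(c) |
| 3.6 | 2(c)–(e) |
| 3.7 | 3, Case I, with 2(d), (e) |
| 3.8 | 3, Case II, with 2(c)–(e) |
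| 3.9 | 3, Case III, with 2 |

Their assertions of continuity in $\varepsilon$ follow from Theorems 1(c) and 2(c).

In [EFN], collisions are described through the pointwise limits of the monotone branches. These limits are semicontinuous equilibria lying in the regions to which we applied Lemma 2. So they equal the single point of $M_\omega$ at all their continuity points, as asserted there.

Two printed statements need a comment.

- The strict bound $l_\varepsilon>r_-$ in their Theorem 3.6(i) fails in Case III, where $l_\varepsilon=s=r_-$. Theorem 2(d) shows that this is the only exception.
- In their Theorem 3.8, monotonicity of $l_\varepsilon$ and $u_\varepsilon$ across bifurcation values is understood pointwise, as in their proof. The set "$(0,\infty)-[\underline\varepsilon,\bar\varepsilon]$" in part (iv) is a misprint for $(-\infty,0)\setminus[\underline\varepsilon,\bar\varepsilon]$.
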